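\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{center}
{\LARGE Determination by descent moduli: a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\textbf{Abstract.} A continuous coercive function on a topological space is determined by its descent modulus, assumed finite, together with its values at the critical points. This theorem of Daniilidis, Miclo and Salas covers the metric slope, the global slope and average descents. Its known proofs first establish a strict comparison lemma, by transfinite induction or by a maximum principle with truncations, and then remove the strictness by a perturbation. We prove the full theorem in one step: if $g$ exceeded $f>0$ somewhere, two of the axioms would contradict each other at a minimizer of $f$ on a superlevel set of $g/f$. The argument adapts a constrained minimization that Ivanov and Zlateva used for the metric slope. Coercivity serves only to ensure that $f$ has a minimum on every nonempty closed set. On normal spaces, this property is also necessary for the comparison principle to hold for all descent moduli.

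\section{Introduction}

Boulmezaoud, Cieutat and Daniilidis \cite{BCD2018} discovered that the scalar field $\|\nabla f\|$ identifies a convex function $f$ on a Hilbert space up to a constant, when $f$ is $\mathcal{C}^2$ and has a finite infimum. Smoothness was removed in \cite{PSV2021}, and the Hilbert structure in \cite{TZ2023}. Daniilidis and Salas \cite{DS2022} dispensed with convexity: on a metric space, a continuous coercive function with finite metric slope is identified by that slope and by its values where the slope vanishes.\smallskip

Daniilidis, Miclo and Salas \cite{DMS2024} then replaced the slope by any operator $T$ that obeys three axioms, called a \textit{descent modulus}. Their main theorem \cite[Theorem~3.5]{DMS2024} states that, for continuous coercive functions $f,g$ on a topological space and $c\in\mathbb{R}$,
\begin{equation}\label{eq:main}
\left.
\begin{array}{c}
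T[f]=T[g]<+\infty \smallskip\\
f=g+c\ \text{ wherever }T[f]=0
\end{array}
\right\}\quad\Longrightarrow\quad f=g+c.
\end{equation}
In this work we derive \eqref{eq:main}, in the same generality, directly from the axioms. The proof takes a few lines, and its only outside ingredient is the Weierstrass theorem.

\section{Notation and Preliminaries}

Throughout, $X$ is a nonempty topological space, with no separation axiom assumed, and $\mathcal{C}(X)$ is the set of real-valued continuous functions on $X$. We write $a_+=\max\{a,0\}$ and use brackets for sets defined by inequalities, as in $[f\leq\alpha]=\{x\in X: f(x)\leq\alpha\}$. A family $\mathcal{F}$ of functions is a \textit{translation cone} if $rf+a\in\mathcal{F}$ whenever $f\in\mathcal{F}$, $r\geq0$ and $a\in\mathbb{R}$.\smallskip

As in \cite{DMS2024}, a function $f$ is \textit{coercive} if $[f\leq\alpha]$ is compact for each $\alpha<\sup f$, and $\mathcal{K}(X)$ stands for the coercive members of $\mathcal{C}(X)$. We shall use coercivity only through the following form of the Weierstrass theorem.

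\begin{lemma}[minima on closed sets]\label{lem:W}
Every $f\in\mathcal{K}(X)$ has the following property:
\begin{equation}\label{eq:W}
f\text{ has a minimizer on every nonempty closed set }A\subset X. \tag{W}
\end{equation}
\end{lemma}

\begin{proof}
This is clear if $f$ is constant on $A$. Otherwise some $a\in A$ has $f(a)<\sup f$, and it suffices to minimize $f$ on the nonempty compact set $A\cap[f\leq f(a)]$.
\end{proof}

\subsection{State-of-the-art}

By symmetry, \eqref{eq:main} follows from a \textit{comparison principle}, in which its equalities between the data of $f$ and $g$ become inequalities. The two proofs of this principle that we know of both begin with an auxiliary lemma, which assumes the strict inequality $T[f]>T[g]$ at the noncritical points of $f$. They then apply the lemma to a perturbation such as $(1+\varepsilon)f$, compare the critical set of the perturbation with that of $f$, and let $\varepsilon\to0$.

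\subsubsection{Proofs for abstract descent moduli}

In \cite[Lemma~3.3]{DMS2024}, which follows \cite{DS2022}, the strict lemma is proved by building a descending sequence indexed by the ordinals. Compactness provides the terms at limit ordinals, and a cardinality argument gives a contradiction.\smallskip

Daniilidis, Le and Salas \cite[Subsection~2.1]{DLS2024} found a simpler proof. On a compact space, they obtain the strict lemma by maximizing the difference of the two functions. To reach coercive functions, they let $T$ act on extended real-valued functions, truncate by indicators of sublevel sets, and follow the effect of the truncation on moduli and critical sets. The points where the dominating function attains its supremum are treated separately, since the corresponding sublevel set need not be compact.

\subsubsection{A proof for the metric slope}

The work closest to ours is that of Ivanov and Zlateva \cite[Proposition~2]{IZ2025}. They prove the strict lemma for the metric slope by minimizing $f$ on a set $[f-g\leq\lambda]$. The minimizer is critical because, under the strict inequality, restricting $f$ to that set does not change its slope \cite[Lemma~4]{IZ2025}. A constraint of the form $rf-g\leq\lambda$, with $r>1$, also appears in their proof of a result on global slopes \cite[Theorem~1]{IZ2025}. They do not treat abstract moduli, which come with no notion of restriction to a subset.

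\subsection{Description of the current work}

We borrow from \cite{IZ2025} the idea of minimizing $f$ under a constraint that links $f$ and $g$. We place the constraint on the \textit{quotient} $g/f$, and we apply the monotonicity axiom on the whole space. At a point where comparison fails, the quotient is a number $r>1$, which is exactly what the scaling axiom requires. Taken separately, these devices are classical: see \cite{PW1967} for quotients in maximum principles and \cite{Ishii1987} for rescaling in eikonal equations.\smallskip

With this choice, the comparison principle (Theorem~\ref{thm:comp}) is read off at a single point. The strict lemma and the perturbation argument both disappear. No function is truncated or restricted, so $T$ is evaluated only on the given cone, and the level $\sup f$ needs nothing beyond Lemma~\ref{lem:W}. The determination theorem (Theorem~\ref{thm:det}) follows at once. Subsection~\ref{ssec:sharp}, which is not needed for these proofs, shows that \eqref{eq:W} is the exact hypothesis for comparison on normal spaces.

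\section{Descent modulus: comparison and determination}

\subsection{The axioms}

Let $\mathcal{F}\subset\mathcal{C}(X)$ be a translation cone. We recall \cite[Definition~3.1]{DMS2024}.

\begin{definition}[Descent modulus]
An operator $T:\mathcal{F}\to[0,+\infty]^X$ is a \textit{descent modulus} for $\mathcal{F}$ if the following hold for all $u,v\in\mathcal{F}$ and $z\in X$:
\begin{itemize}
\item[(D1).] If $z$ is a global minimizer of $u$, then $T[u](z)=0$.
\item[(D2).] If $(u(z)-u(y))_+\geq(v(z)-v(y))_+$ for all $y\in X$, then $T[u](z)\geq T[v](z)$.
\item[(D3).] If $0<T[u](z)<+\infty$ and $r>1$, then $T[ru](z)>T[u](z)$.
\end{itemize}
The \textit{critical set} of $u$ is $\mathcal{Z}_T(u):=\{z\in X:T[u](z)=0\}$, and $\dom(T)$ consists of those $u\in\mathcal{F}$ for which $T[u]$ is finite everywhere.
\end{definition}

For $a\in\mathbb{R}$, the functions $u$ and $u+a$ have the same increments, so (D2) gives $T[u+a]=T[u]$.

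\subsection{Determination in topological spaces}

The next statement contains \cite[Theorem~3.4]{DMS2024}, where $\mathcal{F}\subset\mathcal{K}(X)$.

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $T$ be a descent modulus for a translation cone $\mathcal{F}\subset\mathcal{C}(X)$. Let $f\in\dom(T)$ be coercive, or merely satisfy \eqref{eq:W}. Suppose that $g\in\mathcal{F}$ and $c\in\mathbb{R}$ satisfy
\begin{itemize}
\item[\rm(i).] $T[f]\geq T[g]$ on $X$; and
\item[\rm(ii).] $f\geq g+c$ on $\mathcal{Z}_T(f)$.
\end{itemize}
Then $f\geq g+c$ on $X$.
\end{theorem}

\begin{proof}
By \eqref{eq:W}, $f$ is bounded below. Replacing $f$ and $g$ by $f+a$ and $g+c+a$ with $a$ large, we may assume that $f>0$ and $c=0$.\smallskip

Suppose that $r:=g(x)/f(x)>1$ for some $x\in X$. The set
\[
A:=[\,g\geq rf\,]
\]
is closed and contains $x$. Let $z$ be a minimizer of $f$ on $A$. Since $g(z)\geq rf(z)>f(z)$, assumption (ii) shows that $z\notin\mathcal{Z}_T(f)$. Hence $0<T[f](z)<+\infty$, and (D3) and (i) give
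\begin{equation}\label{eq:strict}
T[rf](z)>T[f](z)\geq T[g](z).
\end{equation}
On the other hand, a point $y$ with $f(y)<f(z)$ lies outside $A$, that is, $g(y)<rf(y)$. Together with $g(z)\geq rf(z)$, this yields
\[
(g(z)-g(y))_+\geq(rf(z)-rf(y))_+ .
\]
The same inequality holds for every other $y\in X$, because its right-hand side is then zero. By (D2) we get $T[g](z)\geq T[rf](z)$, which contradicts \eqref{eq:strict}.
\end{proof}

We now obtain \cite[Theorem~3.5]{DMS2024}.

\begin{theorem}[Determination theorem]\label{thm:det}
Let $\mathcal{F}\subset\mathcal{K}(X)$ be a translation cone, $T$ a descent modulus for $\mathcal{F}$, and $c\in\mathbb{R}$. Suppose that $f,g\in\dom(T)$ satisfy
\begin{itemize}
\item[\rm(i).] $T[f]=T[g]$ on $X$; and
\item[\rm(ii).] $f=g+c$ on $\mathcal{Z}_T(f)$.
\end{itemize}
Then $f=g+c$ on $X$.
\end{theorem}

\begin{proof}
By (i), $\mathcal{Z}_T(f)=\mathcal{Z}_T(g)$. Apply Theorem~\ref{thm:comp} to $(f,g,c)$ and to $(g,f,-c)$.
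\end{proof}

\begin{remark}[localization]
The proof of Theorem~\ref{thm:comp} invokes (i) and (ii) only at the point $z$. This point satisfies $f(z)\leq f(x)$, and it is known to be noncritical when (i) is used. Thus, for $f$ as in that theorem and $g\in\mathcal{F}$, the inequality $T[f]\geq T[g]$ on $X\setminus\mathcal{Z}_T(f)$ alone implies
\[
(f-g)(x)\geq\inf\{(f-g)(z)\,:\,z\in\mathcal{Z}_T(f),\ f(z)\leq f(x)\},\qquad\text{for all }x\in X.
\]
Indeed, the proof applies at $x$ with any real $c$ not exceeding this infimum. This recovers \cite[Lemma~3.3]{DMS2024} as well, without its strictness assumption.
\end{remark}

\subsection{Necessity of the minimization property}\label{ssec:sharp}

Property \eqref{eq:W} is strictly weaker than coercivity, as the characteristic function of the odd numbers on the discrete space $\mathbb{N}$ shows. On normal spaces, and in particular on metric spaces, it cannot be weakened further in Theorem~\ref{thm:comp}. To see this we use Urysohn's lemma: given two disjoint closed subsets of a normal space, some continuous function with values in $[0,1]$ equals $1$ on the first and $0$ on the second.

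\begin{proposition}[characterization of comparison]
Let $X$ be normal and $f\in\mathcal{C}(X)$. The following are equivalent:
\begin{itemize}
\item[\rm(a).] $f$ satisfies \eqref{eq:W}.
\item[\rm(b).] For every descent modulus $T$ for $\mathcal{C}(X)$ with $f\in\dom(T)$ and every $g\in\mathcal{C}(X)$: if $T[f]\geq T[g]$ on $X$ and $f\geq g$ on $\mathcal{Z}_T(f)$, then $f\geq g$ on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:comp} gives (a)$\Rightarrow$(b). Conversely, let $A$ be a nonempty closed set on which $m:=\inf_A f\in[-\infty,+\infty)$ is not attained. The set $Z:=[f\leq m]$ is closed, possibly empty, and disjoint from $A$. For $x\notin Z$, choose $\sigma(x)\in A$ with $f(\sigma(x))<f(x)$. For $x\in Z$, put $\sigma(x)=x$. The operator
\[
T[u](x):=\big(u(x)-u(\sigma(x))\big)_+
\]
is finite-valued and satisfies (D1)--(D3), and $\mathcal{Z}_T(f)=Z$. Take a continuous $h:X\to[0,1]$ equal to $1$ on $A$ and to $0$ on $Z$, and set $g:=f+h$. Since $h(x)\leq h(\sigma(x))$ for all $x$, we have $T[g]\leq T[f]$. Moreover $g=f$ on $Z$, whereas $g>f$ on $A$. Thus (b) fails.
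\end{proof}

\end{document}
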